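\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Polynomials constant on a hyperplane]{Polynomials constant on a hyperplane and the rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof, in every dimension, of the sharp degree
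bound for polynomials with nonnegative coefficients that are constant on a
hyperplane. The bound is due to D'Angelo, Kos and Riehl in two variables and to
Lebl and Peters in three or more. Our only tool is the one-variable lemma behind
Descartes' rule of signs. The same argument identifies the extremal polynomials
in four or more variables.
\end{abstract}

\keywords{Polynomials constant on a hyperplane, monomial maps of spheres,
degree estimates, rule of signs}

\maketitle

\section{Introduction} \label{section:intro}

A polynomial with nonnegative coefficients that equals $1$ on the hyperplane
\[
x_1+\cdots+x_n=1
\]
must have many terms if its degree is large and $n\geq2$. Write $N(p)$ for the
number of terms of $p$. The purpose of this paper is to give a simple proof of
the following theorem.

\begin{thm}[\cite{DKR,LP1,LP2}] \label{thm:main}
Suppose that $n\geq2$, that $p\in\R[x_1,\ldots,x_n]$ has degree $d\geq1$ and
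nonnegative coefficients, and that $p=1$ on $x_1+\cdots+x_n=1$. Then
\begin{equation} \label{eq:main}
d\leq
\begin{cases}
2N(p)-3 & \text{if $n=2$},\\
\frac{N(p)-1}{n-1} & \text{if $n\geq3$},
\end{cases}
\end{equation}
and both estimates are sharp.
\end{thm}

More precisely, equality is attained in every degree if $n\geq3$, and in every
odd degree if $n=2$. For $n=2$ and even $d$ one can attain $d=2N(p)-4$, which
is the best that parity allows.

D'Angelo conjectured \eqref{eq:main}, and proved the case $n=2$ with Kos and
Riehl \cite{DKR}. Lebl and Peters settled $n=3$ in \cite{LP1}, and deduced the
case $n\geq4$ from it in \cite{LP2}. These proofs count nodes in the Newton
diagram, the array of signs of the coefficients of
$(p-1)/(x_1+\cdots+x_n-1)$. Much of the work lies in modifying the diagram, in
particular in filling in its zeros, without raising the count. Brooks and
Grundmeier \cite{BG} gave an algebraic proof for $n=2$, which also relies on
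filling. We know of no other proof for $n\geq3$.

We use neither diagrams nor filling, and we assume none of these results.
For $n\geq3$ we assign a weight to homogeneous polynomials in such a way that
multiplying by $x_1+\cdots+x_n$ raises it by at least $2(n-1)$, while adding a
term raises it by at most $2$. The bound follows by summing over degrees.
The weight is constructed in \S\ref{section:triangles} for $n=3$, and an
explicit formula in \S\ref{section:proof} adds one variable at a time. The
case $n=2$ takes a few lines, and the description of the extremal polynomials
for $n\geq4$ comes at little extra cost.

Several ideas are taken from earlier work. The quotient above was used in
\cite{DKR}. Counting sign changes row by row, and combining the counts on four
kinds of faces when $n=3$, come from \cite{LP1}. Our Lemma~\ref{lemma:minimal}
extends the two-dimensional bound of that paper from monomials to arbitrary
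triangular blocks of terms. Using several sides through one vertex in the
induction is an idea from \cite{LP2}. Avenda\~no \cite{Av} bounded real roots
by following the number of sign changes through multiplications by $1+t$ and
additions of terms. Merging triangles that overlap, and singling out those
that miss the boundary, are familiar from lozenge tilings \cite{AB,CN}. What is
new here is the weight, together with the extension just mentioned and its
proof.

The problem originates in CR geometry. Forstneri\v{c} \cite{Fo} proved that,
for $n\geq2$, a proper holomorphic map $f\colon\mathbb{B}^n\to\mathbb{B}^N$ of
unit balls with enough boundary regularity is rational, of degree bounded in
terms of $n$ and $N$. D'Angelo proposed \eqref{eq:main}, with $N$ in place of
$N(p)$, as the optimal bound. For general rational maps this was recently
disproved by Grundmeier \cite{Gr}, and Chen, Gao, Yin and Yuan \cite{CGYY} give
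counterexamples for every $n\geq2$. If the components of $f$ are monomials,
however, then $\lVert f(z)\rVert^2=p(\abs{z_1}^2,\ldots,\abs{z_n}^2)$ with $p$
as in Theorem~\ref{thm:main} and $N(p)\leq N$. Conversely, every such $p$ comes
from a monomial map with $N=N(p)$.

\begin{cor}
The degree of a proper monomial map $\mathbb{B}^n\to\mathbb{B}^N$ is at most
$2N-3$ if $n=2$, and at most $\frac{N-1}{n-1}$ if $n\geq3$. These bounds are
sharp.
\end{cor}

\section{Whitney polynomials} \label{section:whitney}

We first recall the examples that show sharpness. Put $s=x_1+\cdots+x_n$, and
let $\sH$ consist of the polynomials with nonnegative coefficients that equal
$1$ where $s=1$. A \emph{term} always includes its coefficient.

If $m$ is a term of top degree in $p\in\sH$, then $p-m+sm$ is again in $\sH$.
This step raises the degree by $1$ and the number of terms by $n-1$. Following
\cite{LP2}, the polynomials obtained from the constant $1$ by such steps are
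called \emph{sharp generalized Whitney polynomials}. They exist in every degree
and satisfy
\begin{equation} \label{eq:equality}
N(p)=(n-1)d+1 .
\end{equation}
We will also reprove the converse.

\begin{thm}[\cite{LP2}] \label{thm:equality}
If $n\geq4$, then every $p\in\sH$ of degree $d$ that satisfies
\eqref{eq:equality} is a sharp generalized Whitney polynomial.
\end{thm}

For $n=3$ there are other extremal polynomials, such as
$(x+z)^3+3(x+z)y+y^3$.

For $n=2$ we use D'Angelo's examples, see \cite{DKR}. Define $L_0=2$, $L_1=x$
and $L_d=xL_{d-1}+yL_{d-2}$. By induction, $L_d$ is a combination with positive
coefficients of the monomials $x^{d-2k}y^k$, $0\leq k\leq d/2$, and
$L_d=1+(-y)^d$ on the line $x+y=1$. For odd $d$, therefore, $L_d+y^d$ lies in
$\sH$, has degree $d$, and has $(d+3)/2$ terms. One step as above then produces
the required example of degree $d+1$.

\section{Sign changes and weights} \label{section:signs}

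By a \emph{form} we mean a real homogeneous polynomial. For a form $f\neq0$,
let $\ord_i f$ be the least exponent of $x_i$ in $f$. Let $\ini_i f$ be the
coefficient of that power of $x_i$, which is a form in the other variables.

\begin{defn}
A form $f$ is \emph{positive} if it is not identically zero and $f(x)\geq0$
whenever $x_1,\ldots,x_n>0$.
\end{defn}

A positive form may have negative coefficients. Sums of positive forms of the
same degree are positive, and $sf$ is positive if and only if $f$ is. If $f$ is
positive then so is $\ini_i f$, as one sees by letting $x_i\to0$. Lowest terms
therefore cannot cancel: for positive $f$ and $g$ of the same degree,
\begin{equation} \label{eq:ord}
\ord_i(f+g)=\min(\ord_i f,\ord_i g).
\end{equation}

Let $p\in\sH$ have degree $d\geq1$ and homogeneous parts $p_0,\ldots,p_d$. Put
$q_k=s^k-\sum_{j\leq k}s^{k-j}p_j$, so that
\begin{equation} \label{eq:rec}
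sq_{k-1}=q_k+p_k \qquad (1\leq k\leq d).
\end{equation}
The form $q_d$ vanishes where $s=1$, so $q_d=0$. Reading \eqref{eq:rec} from
$k=d$ downwards shows that $q_{d-1},\ldots,q_0$ are positive. The proof of
\eqref{eq:main} uses only this recursion.

\begin{defn}
For $h\in\R[t]$, let $V(h)$ be the number of sign changes in the sequence of
nonzero coefficients of $h(-t)$. In particular $V(0)=0$.

A \emph{row} in the variables $x_i,x_j$, where $i<j$, is a monomial times a
nonzero form in $x_i,x_j$. We define $V$ of a row by setting $x_j=t$ and all
other variables equal to $1$.
\end{defn}

Intervals will always be intervals of integers, and a polynomial is
\emph{supported} in a set if all its exponents lie there. The following facts
are classical.

\begin{lemma} \label{lemma:signs}
Let $h\in\R[t]$.
\begin{enumerate}[(i)]
\item If $h\neq0$, then $V(h)<N(h)$ and $V\bigl((1+t)h\bigr)\geq V(h)+1$.
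\item If $h=h_1+\cdots+h_r$, where $r\geq1$ and the $h_j$ are supported in
pairwise disjoint intervals, then
$\sum V(h_j)\leq V(h)\leq\sum V(h_j)+r-1$.
\item Suppose that $\tilde h-h$ is supported in an interval $B$ in which $h$
has at most $u$ terms. Then $V(\tilde h)\geq V(h)-u-1$. Unless $h$ has terms on
both sides of $B$, we have $V(\tilde h)\geq V(h)-u$.
\end{enumerate}
In particular, altering one coefficient changes $V$ by at most $2$, and by at
most $1$ unless there are terms on both sides of it.
\end{lemma}

\begin{proof}
Item (ii) and the first half of (i) are clear. Write $h(-t)=\sum a_it^i$ and
group the nonzero $a_i$ into $V(h)+1$ blocks of alternating sign. If $a_i$
begins a block, then $a_i-a_{i-1}$ has the sign of $a_i$. If $a_l$ is the last
nonzero coefficient, then $a_{l+1}-a_l$ has the sign of $-a_l$. So
$(1-t)h(-t)$ has $V(h)+2$ coefficients of alternating sign, which proves (i).

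For (iii), a sign change is a pair of consecutive nonzero coefficients. At most
$u+1$ such pairs meet or straddle $B$, and at most $u$ if $h$ has no terms on
one side of $B$. All other pairs survive in $\tilde h$.
\end{proof}

The case of two variables is now immediate.

\begin{prop} \label{prop:two}
If $n=2$, then $d\leq2N(p)-3$.
\end{prop}

\begin{proof}
Here every nonzero form is a row. By \eqref{eq:rec} and
Lemma~\ref{lemma:signs},
\[
V(q_{k-1})+1\leq V(q_k)+2N(p_k)\quad(1\leq k<d),
\qquad
V(q_{d-1})+1\leq N(p_d)-1 .
\]
The last inequality shows that $N(p_d)\geq2$. Adding all of them gives
$d\leq2N(p)-N(p_d)-1\leq2N(p)-3$.
\end{proof}

In more variables we look for a substitute for $V$.

\begin{defn}
A \emph{weight} in $n$ variables is an integer-valued function $W$, defined on
the positive forms and on $0$, with the following properties.
\begin{enumerate}
\item[(W1)] $W(0)=0$, and $W(f)\geq2$ if $f$ is positive.
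\item[(W2)] $W(f+m)\leq W(f)+2$ if $m$ is a single positive term and $f$ is
zero or a positive form of the same degree.
\item[(W3)] $W(sf)\geq W(f)+2(n-1)$ if $f$ is positive.
\end{enumerate}
\end{defn}

Note that a single positive term has weight $2$, and that $W(g)\leq2N(g)$ for
every form $g$ with nonnegative coefficients.

\begin{prop} \label{prop:weight}
Suppose that $W$ is a weight in $n$ variables. Then $N(p)\geq(n-1)d+1$. If
equality holds, then $W(p_d)=2N(p_d)$.
\end{prop}

\begin{proof}
By \eqref{eq:rec} we have $W(q_{k-1})+2(n-1)\leq W(q_k)+2N(p_k)$ for
$1\leq k<d$, and $W(q_{d-1})+2(n-1)\leq W(p_d)$. Adding these and using
$W(q_0)\geq2$, we obtain
\[
2+2(n-1)d\leq2N(p)-2N(p_d)+W(p_d)\leq2N(p). \qedhere
\]
\end{proof}

\section{Triangles and sides} \label{section:triangles}

In this section $n=3$.

\begin{defn}
The \emph{triangle} of a positive form $g$ of degree $e$ is
\[
T(g)=\{\alpha\in\Z^3 : \alpha_1+\alpha_2+\alpha_3=e
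\text{ and } \alpha_i\geq\ord_i g \text{ for all } i\}.
\]
Its $i$th \emph{side} is the subset where $\alpha_i=\ord_i g$. This side
carries the row $\ini_i g$, and it has $\ell(g)=e+1-\sum_i\ord_i g$ points. The
\emph{cost} of $g$ is
\[
\psi(g)=1+\ell(g)+V(\ini_1g)+V(\ini_2g)+V(\ini_3g).
\]
\end{defn}

Since $\ell(sg)=\ell(g)+1$ and $\ini_i(sg)=(s-x_i)\ini_i g$,
Lemma~\ref{lemma:signs}(i) gives
\begin{equation} \label{eq:growth}
\psi(sg)\geq\psi(g)+4 .
\end{equation}
The cost is not yet a weight, because one new term far from $T(g)$ can make
$\ell$ much larger. We therefore allow a form to be cut into pieces.

\begin{defn}
A \emph{family} is a finite set $\sF$ of positive forms of the same degree
whose triangles are pairwise disjoint. Suppose that $\sF$ is nonempty and has
sum $G$. By \eqref{eq:ord}, $T(G)$ contains the triangles of all members. A
member is \emph{inner} if its triangle meets no side of $T(G)$, and
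$\iota(\sF)$ denotes the number of inner members. We call $\sF$ \emph{crowded}
if
\[
\ell(G)<\sum_{g\in\sF}\ell(g)+\iota(\sF).
\]
\end{defn}

A crowded family has at least two members, and they can be merged at no cost.

\begin{lemma} \label{lemma:merge}
If $\sF$ is crowded and has sum $G$, then $\psi(G)\leq\sum_{g\in\sF}\psi(g)$.
\end{lemma}

\begin{proof}
Let $r_i$ be the number of members whose triangles meet the $i$th side of
$T(G)$. They meet it in disjoint intervals, namely their own $i$th sides. By
Lemma~\ref{lemma:signs}(ii),
\[
V(\ini_iG)\leq\sum_{g\in\sF}V(\ini_i g)+r_i-1 .
\]
No member's triangle meets all three sides, as it would then be all of $T(G)$.
A triangle that meets two sides contains their common corner, so at most three
do. Hence $\sum_i(r_i-1)\leq\abs{\sF}-\iota(\sF)$. Now add the three displayed
inequalities to $1+\ell(G)\leq\sum\ell(g)+\iota(\sF)$.
\end{proof}

The next lemma is the heart of the proof.

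\begin{lemma} \label{lemma:minimal}
Let $\sF$ be a family with at least two members. Suppose that $s$ divides the
sum of $\sF$, but not the sum of any nonempty proper subfamily. Then $\sF$ is
crowded.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_r$ be the members and $G$ their sum. Let $a_j,b_j,c_j$ be the
orders of $g_j$ in $x_1,x_2,x_3$. After dividing by a monomial we may assume
that $\min a_j=\min b_j=\min c_j=0$, so that $\ell(G)=e+1$ with $e=\deg G$. We
can write
\[
g_j(1,t,-1-t)=(1+t)^{c_j}h_j(t),
\]
where $h_j$ is supported in $B_j=[b_j,\,e-a_j-c_j]$, an interval with
$\ell(g_j)$ points. By hypothesis $\sum_j(1+t)^{c_j}h_j=0$, and no nonempty
proper subsum vanishes.

Put $w_j=\ell(g_j)+1$ if $a_jb_j>0$, and $w_j=\ell(g_j)$ otherwise. For
$k\geq0$ and $S\subset\{j:c_j\geq k\}$ define
\[
F_k(S)=\sum_{j\in S}(1+t)^{c_j-k}h_j,
\qquad
J_k(S)=\bigcup_{j\in S}[b_j,\,e-a_j-k].
\]
Then $F_k(S)$ is supported in $J_k(S)\subset[0,e-k]$. We claim that
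\begin{equation} \label{eq:claim}
V\bigl(F_k(S)\bigr)\geq\abs{J_k(S)}-\sum_{j\in S}w_j .
\end{equation}
This is trivial for empty $S$, and hence for $k>e$. We use downward induction
on $k$.

Suppose first that $S$ is nonempty and $c_j>k$ for all $j\in S$. Then $S$ is a
proper subset of the indices. Partition it into sets $S_\nu$ such that the
$J_{k+1}(S_\nu)$ are the maximal intervals of $J_{k+1}(S)$. Each $J_k(S_\nu)$
is $J_{k+1}(S_\nu)$ with one more point on the right, so the $J_k(S_\nu)$ are
still disjoint. Moreover $F_k(S_\nu)=(1+t)F_{k+1}(S_\nu)\neq0$. By
Lemma~\ref{lemma:signs}(i) and the induction hypothesis, \eqref{eq:claim} holds
for each $S_\nu$. By Lemma~\ref{lemma:signs}(ii) it holds for $S$.

A general $S$ is reached by adjoining indices $j$ with $c_j=k$, one at a time.
Such a step adds $h_j$ to $F_k(S)$ and adjoins $B_j$ to $J_k(S)$. Let
$u=\abs{B_j\cap J_k(S)}$ before the step. If $a_jb_j>0$, then the right side of
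\eqref{eq:claim} drops by $u+1$. Otherwise it drops by $u$, and $B_j$ contains
an endpoint of $[0,e-k]$. In either case the left side drops by no more, by
Lemma~\ref{lemma:signs}(iii). This proves the claim.

Now take $S=\{j:c_j>0\}$, $J=J_0(S)$ and $B=\bigcup_{j\notin S}B_j$. The $B_j$
with $j\notin S$ are disjoint, since they are the $\alpha_2$-coordinates of the
sides of disjoint triangles along $\alpha_3=0$. Thus
$F_0(S)=-\sum_{j\notin S}h_j$ is nonzero and is supported in $J\cap B$. From
\eqref{eq:claim} we get
$\abs{J}-\sum_{j\in S}w_j\leq V\bigl(F_0(S)\bigr)<\abs{J\cap B}$, that is,
\[
\abs{J\cup B}<\sum_{j\in S}w_j+\abs{B}=\sum_{j=1}^r\ell(g_j)+\iota(\sF).
\]
Finally, $J\cup B=\bigcup_j[b_j,e-a_j]$ contains $0$ and $e$. It has no gap,
for the summands $(1+t)^{c_j}h_j$ to the left of a gap would form a vanishing
proper subsum. So $\abs{J\cup B}=e+1=\ell(G)$.
\end{proof}

\begin{prop} \label{prop:three}
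Let $W(f)$ be the least total cost $\sum_{g\in\sF}\psi(g)$ of a family $\sF$
with sum $f$. Then $W$ is a weight in three variables.
\end{prop}

\begin{proof}
The empty family has cost $0$, and $\psi\geq2$, so (W1) holds.

For (W2), take a cheapest family with sum $f$. If the exponent of $m$ lies in
none of its triangles, adjoin $m$ as a new member, at cost $2$. If it lies in
$T(g)$, replace $g$ by $g+m$, which has the same triangle. If $\ell(g)=1$, the
cost is unchanged. Otherwise we have altered either one coefficient on at most
one side, or an end coefficient on each of two sides. By
Lemma~\ref{lemma:signs} the cost rises by at most $2$.

For (W3), choose among the cheapest families with sum $sf$ one with the fewest
members, and call it $\sF$. We claim that $\sF$ has no crowded subfamily.
Suppose otherwise, and let $\sG$ be a maximal one, with sum $G$. If the
triangle of some $g\in\sF\setminus\sG$ meets $T(G)$, then
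$\sum_i\max(\ord_iG,\ord_i g)\leq\deg G$, and \eqref{eq:ord} gives
$\ell(G+g)<\ell(G)+\ell(g)$. The inner members of $\sG$ remain inner in
$\sG\cup\{g\}$, so this larger family is crowded, contrary to maximality. Hence
replacing the members of $\sG$ by the single form $G$ yields a family. It has
fewer members than $\sF$, and by Lemma~\ref{lemma:merge} it costs no more. This
contradiction proves the claim.

Partition $\sF$ into minimal nonempty subfamilies whose sums are divisible by
$s$. By the claim and Lemma~\ref{lemma:minimal}, each has only one member. Thus
$s$ divides every $g\in\sF$. The quotients $g/s$ are positive and have sum $f$.
Their triangles are disjoint, because $T(g/s)+(1,0,0)\subset T(g)$. So
\eqref{eq:growth} gives $W(f)\leq\sum\psi(g/s)\leq W(sf)-4$.
\end{proof}

\section{Proof of the main result} \label{section:proof}

It remains to pass from $n-1$ to $n$ variables, where $n\geq4$. Let $f$ be a
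positive form and let $j<n$. Compare the terms of $f$ lexicographically by the
exponents of the variables other than $x_j$ and $x_n$, and let $R_jf$ be the
sum of the smallest terms. This is a row in $x_j,x_n$. Up to a monomial factor
it arises by applying the $\ini_i$, $i\neq j,n$, in turn. It is therefore
positive, and so its first and last nonzero coefficients are positive. Define
\[
U_j(f)=V(R_jf)+\epsilon_j(f),
\qquad
\epsilon_j(f)=
\begin{cases}
0 & \text{if $\ord_nR_jf=\ord_nf$},\\
1 & \text{if $\ord_nR_jf>\ord_nf$}.
\end{cases}
\]
Since $R_j(sf)=(x_j+x_n)R_jf$, we have $\epsilon_j(sf)=\epsilon_j(f)$ and
\begin{equation} \label{eq:Ugrowth}
U_j(sf)\geq U_j(f)+1 .
\end{equation}

\begin{lemma} \label{lemma:U}
Let $m$ be a positive term of the same degree as $f$, and put
$\delta_j=U_j(f+m)-U_j(f)$.
\begin{enumerate}[(a)]
\item If $\ord_nm<\ord_nf$, then $\delta_j\leq1$.
\item If $\ord_nm=\ord_nf$, then $\delta_j\leq0$.
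\item If $\ord_nm>\ord_nf$, then $\delta_i+\delta_j\leq2$ for distinct $i,j<n$,
and $\delta_j=0$ whenever $R_j(f+m)=R_jf$.
\end{enumerate}
\end{lemma}

\begin{proof}
The row $R_j(f+m)$ is $R_jf$, $m$, or $R_jf+m$. If it is $R_jf$, then only
$\epsilon_j$ can change, and only in (a). If it is $m$, then $U_j(f+m)$ equals
$0$ in (a) and (b), and $1$ in (c).

Suppose that it is $R_jf+m$. In (a) and (b) we have $\epsilon_j(f+m)=0$, and
$V$ rises by at most $1$ because $m$ lies at an end of the row. This settles
(a), and also (b) if $\epsilon_j(f)=1$. In (b) with $\epsilon_j(f)=0$, we are
increasing an end coefficient that is already positive, so $V$ is unchanged.

In (c), $\epsilon_j$ is unchanged. So $\delta_j\leq2$, with equality only if
$R_jf$ has terms on both sides of $m$. In that event one of those terms has a
smaller exponent of $x_j$ than $m$, and the same exponents outside $x_j,x_n$.
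It precedes $m$ in the order that defines $R_i$, so $R_i(f+m)=R_if$ and
$\delta_i=0$.
\end{proof}

\begin{prop} \label{prop:step}
Let $W'$ be a weight in $x_1,\ldots,x_{n-1}$, and let $i,j<n$ be distinct. Then
\begin{equation} \label{eq:W}
W(f)=W'(\ini_nf)+U_i(f)+U_j(f),\qquad W(0)=0,
\end{equation}
defines a weight in $n$ variables.
\end{prop}

\begin{proof}
Property (W1) is clear, and (W3) follows from \eqref{eq:Ugrowth} and
$\ini_n(sf)=(s-x_n)\ini_nf$. Since $W(m)=2$, (W2) holds for $f=0$. For
$f\neq0$, consider the three cases of Lemma~\ref{lemma:U}. The form
$\ini_n(f+m)$ is, respectively, a single positive term, $\ini_nf$ plus a
positive term, or $\ini_nf$. So the first summand in \eqref{eq:W} rises by at
most $0$, $2$, $0$, while $U_i+U_j$ rises by at most $2$, $0$, $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=2$ is Proposition~\ref{prop:two}. By
Propositions~\ref{prop:three} and~\ref{prop:step} there is a weight for every
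$n\geq3$, and Proposition~\ref{prop:weight} gives the bound. Sharpness was
shown in \S\ref{section:whitney}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
We use induction on $d$, the case $d=0$ being $p=1$. Let $d\geq1$ and
$g=p_d=sq_{d-1}$. Fix a weight $W'$ in $n-1\geq3$ variables. By
Proposition~\ref{prop:weight}, $W(g)=2N(g)$ for each of the weights
\eqref{eq:W}. In particular $N(g)\geq n$, by (W1) and (W3).

Let $m$ be a term of $g$ with $\ord_nm>\ord_ng$, and apply
Lemma~\ref{lemma:U}(c) to $f=g-m$. Since $W(f)\leq2N(g)-2$, we find that
$\delta_i+\delta_j=2$ for all distinct $i,j<n$. There are at least three such
indices, so every $\delta_j$ equals $1$. Hence $m$ is a term of both $R_1g$ and
$R_2g$. Rows in different directions share at most one term. So at most one
term of $g$ has a nonminimal exponent of $x_n$, and by symmetry the same holds
for every variable.

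Remove the common monomial factor from $g$. What remains has at least $n$
terms, and each variable occurs in at most one of them. It is therefore
$c_1x_1^e+\cdots+c_nx_n^e$ with all $c_i>0$, and it is divisible by $s$. If
$e\geq2$, then substituting $x_n=-(x_1+\cdots+x_{n-1})$ leaves a nonzero
coefficient at $x_1^{e-1}x_2$. So $e=1$, and $q_{d-1}$ is a single term.

The polynomial $\tilde p=p-sq_{d-1}+q_{d-1}$ lies in $\sH$ and has degree
$d-1$. If the monomial of $q_{d-1}$ occurred in $p$, then $\tilde p$ would have
only $N(p)-n=(n-1)(d-1)$ terms. This is absurd for $d=1$ and contradicts
Theorem~\ref{thm:main} for $d>1$. Thus $q_{d-1}$ is a term of top degree in
$\tilde p$, and $N(\tilde p)=(n-1)(d-1)+1$. By induction $\tilde p$ is a sharp
generalized Whitney polynomial, and hence so is $p$.
\end{proof}

\begin{remark}
Lebl and Peters \cite{LP1,LP2} conjecture that \eqref{eq:main} remains true
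when nonnegativity of the coefficients is weakened to indecomposability. Our
construction of weights uses positivity to prevent cancellation of lowest
terms, as in \eqref{eq:ord}, so it does not decide that question.
\end{remark}

\end{document}
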